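\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title{The extended Turaev--Viro theory by cutting cells in two}
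\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balsam and Kirillov extended the Turaev--Viro state sum of a spherical
fusion category to 3-manifolds containing tubes colored by the Drinfeld
center, and showed that the result is an extended TQFT. We give a short
proof of their theorem. Independence of the cell decomposition is obtained
by cutting convex cells with hyperplanes, without the theorems of Pachner,
Alexander or Cerf. The gluing formula for surfaces and the space of the
punctured sphere are then obtained by deleting an edge or a face from the
state sum.
\end{abstract}

\maketitle

\section*{Introduction}

The state sum of Turaev and Viro \cite{TV}, in the generality given to it by
Barrett and Westbury \cite{BW}, produces a 3-dimensional TQFT from a
spherical fusion category $\C$. Balsam and Kirillov \cite{BK} extended it to
surfaces with disks and 3-manifolds with tubes, both colored by the Drinfeld
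center $\ZC$. They proved that the extended state sum does not depend on the
cell decomposition, that it obeys gluing laws for 3-manifolds and for
surfaces, and that it assigns $\Hom_{\ZC}(\one,Y_1\otimes\dots\otimes Y_n)$
to a sphere with $n$ disks. These statements form Theorem~\ref{t:main}
below, and our purpose is to prove all of them more simply.

The proofs of independence that we know start from a substantial theorem on
moves. In \cite{BK} this is Pachner's theorem together with its relative
version. Kirillov \cite{K1} later reduced the moves to a single one, the
bisection of a cell, by means of Alexander's theorem on stellar moves.
Turaev and Virelizier \cite{TVi} use a calculus of skeletons, Walker
\cite{W} uses handle slides and cancellations, and Bartlett \cite{Bar} uses
Juh\'asz's presentation of the cobordism category.

No such theorem is needed. Two subdivisions of a convex cell become equal
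once they are cut by enough hyperplanes, and this already connects any two
decompositions by bisections. The cuts do not respect the boundary or the
tubes, so we free both from the decomposition. A boundary state becomes a
graph drawn on the boundary, and a tube becomes a framed curve which may
cross the cells. Bisecting a boundary cell then has no effect on the state
sum, and each interior bisection is a short consequence of semisimplicity.
For surfaces, the evaluations of large graphs in \cite[\S\S8--9]{BK} are
replaced by drilling out an arc and cutting along a disk.

The ingredients have the following sources. Our cell complexes and the
statement of Theorem~\ref{t:bisect} are from \cite{K1}. Bisection by
hyperplanes is classical for convex complexes; Siebenmann \cite{Si} uses
bisections to prove the Reidemeister--Singer theorem. Boundary graphs appear
in \cite{BD,W}, and $\ZC$-colored tangles in state sums in \cite{TVi}. The
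rules of Lemma~\ref{l:delete} are Walker's handle formulas. They also
underlie \cite{Bar,LMWW}, and they are proved in \cite{SS} under the
hypothesis that the state sum is independent of the skeleton. Describing
state spaces by graphs is the idea of string-nets \cite{K2}. The algebraic
Lemmas~\ref{l:cut}, \ref{l:P} and \ref{l:G} have counterparts in \cite{BK},
and are proved here. Our contribution is the direct proof of
Theorem~\ref{t:bisect} and the short route from it to the whole theorem.

We take as known the graphical calculus, the facts about fusion categories
stated at the start of Section~\ref{s:prelim}, and elementary PL topology
\cite{RS}: triangulation of maps, general position and regular
neighborhoods. No result of \cite{BK} is used.

\section{Preliminaries: nets in a ball}\label{s:prelim}

Let $\C$ be a spherical fusion category over an algebraically closed field
of characteristic zero. Let $X_i$ represent its simple objects, with
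$X_0=\one$, and put $d_i=\dim X_i$ and $\DD^2=\sum d_i^2$. The numbers $d_i$
and $\DD$ are nonzero \cite{ENO}. An object of $\ZC$ is an object $Y$ of
$\C$ with a half-braiding $\be_{Y,V}\colon Y\otimes V\to V\otimes Y$. The
category $\ZC$ is a ribbon fusion category, with traces computed in $\C$
\cite{Mu}. The letters $J,J'$ always run over representatives of its simple
objects, and $d_J=\dim J$. Unless indicated, $\Hom$ means $\Hom_\C$.
Manifolds are compact, oriented and PL, and $I=[0,1]$.

The space $\la V_1,\dots,V_n\ra=\Hom(\one,V_1\otimes\dots\otimes V_n)$
depends only on the cyclic order of the $V_k$, and has a perfect pairing
$(\ ,\ )$ with $\la V_n^*,\dots,V_1^*\ra$. A \emph{colored graph} in a
surface has objects of $\C$ on its oriented edges and vectors of these
spaces at its vertices. An edge may be reversed if its color is dualized. A
colored graph in $S^2$ has a scalar value, invariant under isotopy
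\cite{BW}. An \emph{$\Omega$-loop} is the formal sum over $i$ of a circle
colored by $X_i$, with coefficient $d_i$.

\begin{definition}
A \emph{net} $\La=\Ga\cup L$ in a 3-manifold $M$ consists of a colored graph
$\Ga\subset\del M$ and an oriented framed tangle $L\subset M$ colored by
objects of $\ZC$. Each endpoint of $L$ is a loose end of $\Ga$. The edge
ending there continues the strand with the same color, and the framing
points along this edge.
\end{definition}

A net in a ball $B$ has a value $\la B\ra$, defined in the usual way
\cite{RT,TVi}. Project $L$ to $\del B$, arranging that its framing is the
inward normal. At every crossing the lower strand belongs to $L$. Replace
the crossing by a vertex colored by the half-braiding of that strand, or its
inverse, and evaluate the resulting graph. Diagrams of homeomorphic nets
differ by isotopy in $S^2$, framed Reidemeister moves, and passing strands
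of $L$ under $\Ga$. These preserve the value, because half-braidings are
natural, multiplicative and invertible, and $\ZC$ is ribbon.

A \emph{marked disk} is a disk $C$ with the data that a net would leave on
it by crossing it transversally: signed $\C$-colored points on $\del C$, and
signed, framed, $\ZC$-colored points inside. A \emph{filling} of one side of
$C$ is a colored graph in $C$ with a loose end at each mark, completing the
net on that side. Fillings are \emph{equivalent}, written $\equiv$, if they
can be interchanged on the boundary of any ball without changing its value.

A \emph{star} is a filling with one vertex, joined by one edge to each mark.
Stars of a given shape on the two sides of $C$ are colored by mutually dual
spaces. Choose dual bases $\ph_\al,\ph^\al$ and put
$$
\om_C=\sum_\al\ph_\al\otimes\ph^\al .
$$

\begin{lemma}\label{l:cut}\par\noindent
\begin{enumerate}
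\item If a disk $C$ transversal to the net cuts a ball $B$ into $B_1$ and
$B_2$, then $\la B\ra=\sum_\al\la B_1;\ph_\al\ra\la B_2;\ph^\al\ra$.
\item Every filling is equivalent to a star of any prescribed shape. Up to
equivalence, $\om_C$ does not depend on the shape.
\item Let an arc avoiding the marks divide $C$ into $C_1$ and $C_2$. Give
both parts one more mark on this arc, colored by $X_i$, with opposite signs.
Then $\om_C\equiv\sum_i d_i\,\om_{C_1}\om_{C_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Prolong the edges of the star that end at interior marks to disjoint
arcs reaching $\del C$. Slide the points of $L\cap C$ along them until they
lie just below $\del B$. Now $\del C$ cuts the diagram of $B$ into two
halves, which evaluate to vectors $u,v$ in the two spaces of colors. The
formula reads $(u,v)=\sum(u,\ph_\al)(\ph^\al,v)$.

(2) For fillings $x,y$ of the two sides, let $(x,y)$ be the value of
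$C\times I$ with $x,y$ on its ends and vertical strands through the marks.
Applying (1) to a parallel copy of $C$ gives
$x\equiv\sum(x,\ph^\al)\ph_\al$. For dual bases $\psi_\gamma,\psi^\gamma$ of
another shape, two uses of this formula give
$$
\sum\psi_\gamma\otimes\psi^\gamma
\equiv\sum(\psi_\gamma,\ph^\al)\,\ph_\al\otimes\psi^\gamma
\equiv\sum\ph_\al\otimes\ph^\al .
$$

(3) Contracting the edge $X_i$ turns stars in $C_1$ and $C_2$ into a star in
$C$. On colors this is the composition map
$\bigoplus_i\la U,X_i\ra\otimes\la X_i^*,V\ra\to\la U,V\ra$, which is
bijective by semisimplicity. By Schur's lemma different summands are
orthogonal, and on the $i$-th summand the pairing is $d_i^{-1}$ times the
product of the pairings.
\end{proof}

\section{Cell decompositions}\label{s:cells}

The following definition is inductive in the dimension.

\begin{definition}
A \emph{cell decomposition} of a compact polyhedron $X$ is a finite
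partition into cells with this property. Each $d$-cell $\si$ has a
\emph{chart}, a PL map $\chi\colon Q\to X$ from a convex $d$-polytope taking
$\Int Q$ homeomorphically onto $\si$, and $\del Q$ has a cell decomposition
whose charts, composed with $\chi$, are charts of cells of $X$.

Suppose that a hyperplane $h$ meets $\Int Q$ and that $h\cap\del Q$ is a
union of cells of $\del Q$. A \emph{bisection} replaces $\si$ by the images
of the three parts into which $h$ divides $\Int Q$.
\end{definition}

The boundary of a cell may be glued to itself. The polytope decompositions
of \cite{BK}, which arise from triangulations by merging cells in pairs, are
cell decompositions in this sense. Write $K\sim K'$ if $K$ and $K'$ are
connected by bisections and their inverses.

\begin{theorem}\label{t:bisect}
Any two cell decompositions $K,K'$ of a compact polyhedron satisfy
$K\sim K'$.
\end{theorem}

\begin{proof}
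Fix a chart for each cell. Call a triangulation $T$ of a subcomplex
$X\subset K$ \emph{adapted} if it pulls back to a linear triangulation in
the chart of each cell of $X$. Let $K_T$ be $K$ with the cells of $X$
replaced by the open simplices of $T$. We show by induction on $d=\dim X$
that $K\sim K_T$. This suffices: the disjoint union of all the charts of $K$
and $K'$ is a PL map, so it can be made simplicial, and we get one
triangulation adapted to both.

For $d=0$ there is nothing to prove. For each $d$-cell of $X$, with chart
$\chi\colon Q\to X$, choose finitely many hyperplanes such that every
simplex of $Q$ is an intersection of closed half-spaces bounded by them.
Subdivide $T$ on the $(d-1)$-skeleton of $X$ to a triangulation $T'$ in
which $\chi(h\cap s)$ is a subcomplex, for each chosen hyperplane $h$ and
each simplex $s\subset\del Q$. By induction $K\sim K_{T'}$ and
$K_T\sim(K_T)_{T'}$.

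These two new decompositions differ only in the $d$-cells of $X$. There each
is a partition of $\Int Q$ into relatively open convex polytopes. Take the
hyperplanes one at a time, and cut all the polytopes that the hyperplane
crosses, in order of increasing dimension. Each cut is a bisection: the
boundary of the section is a union of cells, inside $Q$ because of the
earlier cuts, and on $\del Q$ by the choice of $T'$. At the end both
partitions have become the partition of $\Int Q$ by the hyperplane
arrangement.
\end{proof}

\section{The state sum of a net}\label{s:sum}

Let $\La=\Ga\cup L$ be a net in $M$, and $K$ a cell decomposition of $M$. We
call 2-cells \emph{faces}, and call a cell \emph{interior} if it is not in
$\del M$. Assume that $K$ is \emph{transversal} to $\La$. This means that
$L$ misses the 1-skeleton and crosses faces transversally, while $\Ga$
misses the vertices of $K$, crosses edges transversally, and has its own
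vertices and loose ends in open faces. Such $K$ exist by general position.

Orient the interior edges, and let $l$ label them by objects of $\C$.
Imagine a small circle colored by $l(e)$ around each interior edge $e$,
oriented by the right-hand rule. These circles mark the sides of the
interior faces. In the same way, an edge of $\Ga$ crossing a boundary edge
$e$ marks the interior faces along $e$, as if it went around $e$ through the
inside of $M$. Together with its points on $L$, each interior face $C$ is
now a marked disk. Put $\om_C$ on its two sides. Then every 3-cell, pulled
back to its chart, is a ball with a net. Let $w(l)$ be the product of the
values of these balls, summed over the basis indices in all the $\om_C$. By
Lemma~\ref{l:cut}(2) it does not depend on the shapes of the stars.

\begin{definition}
If $K$ has $v$ interior vertices, put
$$
Z(M,\La)=\DD^{-2v}\sum_l w(l)\prod_{e\text{ interior}}\dim l(e),
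$$
where $l$ runs over the labelings by the objects $X_i$.
\end{definition}

\begin{theorem}\label{t:indep}
$Z(M,\La)$ does not depend on $K$.
\end{theorem}

The proof occupies Section~\ref{s:proof}. It follows that $Z$ is invariant
under homeomorphisms, and hence under isotopy of nets. It is multiplicative
under disjoint union. For a ball we may use a single 3-cell, so
$Z(B,\La)=\la B\ra$.

\begin{lemma}\label{l:delete}
Let $\si\subset M$ be an interior point or a properly embedded arc, disjoint
from $\La$, or a properly embedded disk transversal to $\La$. Let $M_\si$ be
the complement of a thin open neighborhood of $\si$. Then
$$
Z(M,\La)=
\begin{cases}
\DD^{-2}Z(M_\si,\La)&\text{for a point,}\\
Z(M_\si,\ \La\text{ and an $\Omega$-loop on the meridian of }\si)
 &\text{for an arc,}\\
Z(M_\si,\ \La\text{ cut along $\si$ and completed by }\om_\si)
 &\text{for a disk.}
\end{cases}
$$
\end{lemma}

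\begin{proof}
Cut a neighborhood $\si\times[-1,1]^{3-\dim\si}$ by the coordinate
hyperplanes of the second factor, and triangulate the rest of $M$. In this
decomposition the interior of $\si$ is one cell. Removing a thinner
neighborhood from every cell gives a decomposition of $M_\si$ with the same
interior cells, except for $\si$. The 3-cells carry the same nets, provided
the graphs contributed by $\si$ are drawn on the new boundary. So the two
sums agree term by term.
\end{proof}

In particular $Z$ is \emph{local}. If a ball in $M$ meets $\del M$ in a
disk, cutting it off shows that $Z$ depends on the part of the net inside it
only through the morphism that this part represents. So we may replace a
filling by an equivalent one. We may also trade a vertex colored by a
half-braiding for a strand that dips into $M$ under the other edge.

\section{Proof of independence of the decomposition}\label{s:proof}

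We first check a single bisection, assuming that both decompositions are
transversal to $\La$.

\subsection*{Bisecting a boundary cell}
The interior cells and the nets in the 3-cells stay the same, so no term
changes.

\subsection*{Bisecting a 3-cell}
This adds one interior face. Each $w(l)$ is unchanged by
Lemma~\ref{l:cut}(1).

\subsection*{Bisecting an interior face}
This adds one interior edge. Summing over its label restores $w(l)$, by
Lemma~\ref{l:cut}(3).

\subsection*{Bisecting an interior edge}
Fix the labels of the other edges, and let $f(V)$ be the value of $w$ when
our edge $e$ has an arbitrary label $V$. We claim that
$f(V_1\oplus V_2)=f(V_1)+f(V_2)$. Indeed, each $\om_C$ splits into a sum
over the ways of assigning $V_1$ or $V_2$ to each side of $C$ lying on $e$.
A term vanishes if two sides that are consecutive around $e$ receive
different summands, since an edge of the graph in the 3-cell between them
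then joins $V_1$ to $V_2$. The link of $e$ is a single circle, so only the
two constant assignments remain.

Labeling the two halves of $e$ by $X_j$ and $X_k$ gives the same nets as
labeling $e$ by $X_j\otimes X_k$. Let $N_{jk}^i$ be the multiplicity of
$X_i$ in this product. Then $\sum_k N_{jk}^id_k=\dim(X_j^*\otimes
X_i)=d_jd_i$. Including the factor of the new vertex, we get
$$
\DD^{-2}\sum_{j,k}d_jd_k\,f(X_j\otimes X_k)
=\DD^{-2}\sum_{i,j}d_j^2d_i\,f(X_i)=\sum_i d_i\,f(X_i).
$$

\subsection*{End of the proof}
Let $K,K'$ be transversal to $\La$. Moving $K'$ by a homeomorphism that
slides $\La$ along itself, we may assume that $\La$ crosses the cells of $K$
and of $K'$ at different points. Join $K$ to $K'$ by
Theorem~\ref{t:bisect}, and let $T$ be a triangulation refining all members
of the chain.

Near a crossing point of either decomposition, the other has only one open
3-cell and at most one boundary face. So we can push the crossing point,
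within its face or edge, into an open simplex of $T$ of the same dimension.
Then we put the rest of $\La$ in general position with respect to $T$. This
isotopy keeps $\La$ transversal to $K$ and $K'$, so it changes no term of
their sums. Afterwards $\La$ is transversal to the whole chain, and the four
cases above prove Theorem~\ref{t:indep}.\qed

\section{Extended surfaces and 3-manifolds}\label{s:ext}

We recall the construction of \cite{BK}. An \emph{extended surface} is a
closed surface $N$ with disjoint disks $D_\al$, points
$P_\al\in\del D_\al$ and colors $Y_\al\in\ZC$. It is decomposed so that each
$D_\al$ is a face and each $P_\al$ a vertex. Let $l$ label the edges by
simple objects. For a face $C$ with consecutive sides $e_1,\dots,e_n$, put
$H(C,l)=\la l(e_1),\dots,l(e_n)\ra$. For $C=D_\al$, start at $P_\al$ and
insert $Y_\al$ as a first entry. Then
$$
H(N)=\bigoplus_l\bigotimes_C H(C,l).
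$$
If $\ov N$ has the opposite orientation and dual colors, then
$H(\ov N)=H(N)^*$.

An \emph{extended 3-manifold} is a 3-manifold $M$ with disjoint tubes, each
having a color in $\ZC$ and an oriented longitude on its side surface. A
tube is either an $I\times D^2$ meeting $\del M$ in its end disks, or an
$S^1\times D^2$ in the interior. The end disks and the ends of the
longitudes make $\del M$ an extended surface, with the color dualized where
a longitude enters. One decomposes $M$ so that each tube is one 3-cell,
together with one meridian disk if the tube is closed.

Each 3-cell defines a vector, by evaluation of the graph dual to its
boundary. For a tube cell the longitude is added to this graph as a strand
passing underneath. Contract these vectors across the interior faces.
Multiply by $\dim l(e)$ for each interior edge and by $\DD^{-2}$ for each
interior vertex, and by $\sqrt{\dim l(e)}$ and $\DD^{-1}$ for those on the
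boundary. (The square roots are fixed, and are equal for dual objects.) The
sum over $l$ is $Z_{TV}(M)\in H(\del M)$.

The following combines Theorems 7.3, 8.4, 8.5 and Example 8.6 of \cite{BK}.
Theorems 4.3 and 4.4 there are the case without tubes.

\begin{theorem}\label{t:main}\par\noindent
\begin{enumerate}
\item $Z_{TV}(M)$ is the same for all decompositions of $M$ that agree on
$\del M$.
\item If $\del M=N_0\sqcup N\sqcup\ov N$ and $M'$ is obtained by gluing $N$
to $\ov N$, then $Z_{TV}(M')=\ev_{H(N)}Z_{TV}(M)$.
\item The operator $A=Z_{TV}(N\times I)$ on $H(N)$ is a projector. Its image
$Z_{TV}(N)$ is independent of the decomposition of $N$, up to canonical
isomorphism. These spaces and the vectors $Z_{TV}(M)$ form a TQFT.
\item Let $N'$ be obtained from $N$ by replacing two disks $D_a,D_b$ with a
cylinder, made of one face and one edge from $P_a$ to $P_b$. Let $N_J$ be
$N$ with these disks colored by $J,J^*$. Then, naturally in the other
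colors,
$$
H(N')\simeq\bigoplus_J H(N_J),\qquad
Z_{TV}(N')\simeq\bigoplus_J Z_{TV}(N_J).
$$
\item For a sphere with disks colored by $Y_1,\dots,Y_n$,
$$
Z_{TV}(S^2;Y_1,\dots,Y_n)\simeq\Hom_{\ZC}(\one,Y_1\otimes\dots\otimes Y_n).
$$
\end{enumerate}
\end{theorem}

Part (4) is proved in Section~\ref{s:glue} and part (5) in
Section~\ref{s:comp}.

\begin{proof}[Proof of \textup{(1)--(3)}]
Let $L$ consist of the longitudes, pushed slightly into their tubes and
framed by the inward normal. A vector $\ph\in\bigotimes_C H(C,l)^*$ in
$H(\del M)^*$ colors a star in each boundary face, with the extra leg in
each disk going to the end of $L$. Let $\Ga_\ph$ be the union of these
stars, multiplied by the weights of the boundary edges and vertices.
Contracting across a face is the same as inserting $\om_C$, so a comparison
of the definitions gives
\begin{equation}\label{e:dict}
(Z_{TV}(M),\ph)=Z(M,\Ga_\ph\cup L).
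\end{equation}
Now (1) follows from Theorem~\ref{t:indep}. Moreover, the right side can be
computed from any transversal decomposition, whether or not it respects the
tubes. Every decomposition of $\del M$ extends to such a one: use product
cells in a collar and triangulate the rest.

For (2), compute $Z_{TV}(M')$ from the glued decomposition. The faces of $N$
become interior, and $\ev$ inserts their $\om_C$. The two boundary weights
of each edge or vertex of $N$ multiply to its interior weight.

For (3), let $A_{qp}$ be the operator of $N\times I$ with decompositions
$p,q$ on its ends. By (1) and (2), $A_{rq}A_{qp}=A_{rp}$. So the $A_{pp}$
are projectors, and the $A_{qp}$ are compatible isomorphisms between their
images. Attaching a collar shows that $Z_{TV}(M)\in Z_{TV}(\del M)$. Thus
cylinders act as identities, (2) gives composition, and disjoint unions go
to tensor products. Finally, $Z_{TV}(N)$ is functorial in the colors,
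because a morphism of $\ZC$ slides along a strand from one end of its tube
cell to the other, and so commutes with $A$.
\end{proof}

\section{Gluing of surfaces}\label{s:glue}

The tangle of $N\times I$ consists of vertical strands $p_\al\times I$. By
an \emph{incoming} or \emph{outgoing graph} on $N$ we mean a linear
combination of colored graphs that complete this tangle on $N\times0$ or on
$N\times1$, respectively. For $x$ incoming and $y$ outgoing, put
$$
(x,y)_N=Z(N\times I,\ x\cup L\cup y).
$$
Let $S(N)$ be the space of incoming graphs, modulo those that pair to zero
with every $y$. It depends only on the surface and its framed colored points
$p_\al$.

\begin{lemma}\label{l:S}
The map $\ph\mapsto\Ga_\ph$ induces an isomorphism $Z_{TV}(N)\simeq S(N)$.
\end{lemma}

\begin{proof}
Make a graph transversal to the decomposition of $N$. At each edge, split
the tensor product of the strands crossing it into simple objects. Then
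replace the graph in each face by a star. By locality, every graph on either
end is thus interchangeable with some $\Ga_\ph$. Hence $H(N)\to S(N)$ is
onto. Since $(\Ga_\ph,\Ga_{\ph'})_N=(A\ph,\ph')$ by \eqref{e:dict}, its
kernel is $\ker A$, which is complementary to $\im A$.
\end{proof}

For $Y,Y'\in\ZC$ and $u\in\Hom(Y,Y')$, let $Pu$ be $\DD^{-2}$ times the
vertex $u$ encircled by an $\Omega$-loop that passes over both its legs.
With $\tr_{X_i}$ denoting the partial trace,
$$
Pu=\DD^{-2}\sum_i d_i\,
\tr_{X_i}\bigl(\be_{Y',X_i}^{-1}(\id\otimes u)\be_{Y,X_i}\bigr).
$$

\begin{lemma}\label{l:P}
$P$ is a projector onto $\Hom_{\ZC}(Y,Y')$. For $u\in\Hom(J,J')$,
\begin{equation}\label{e:schur}
Pu=\delta_{JJ'}\,d_J^{-1}\tr(u)\id_J .
\end{equation}
\end{lemma}

\begin{proof}
If $u$ is a morphism of $\ZC$, the formula gives $Pu=u$. For general $u$ we
must show that a strand passing to the left of $Pu$, over $Y$, gives the
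same morphism as one passing to the right, over $Y'$. Close both diagrams
with an arbitrary vertex. View them as nets in a ball, with $Y$ and $Y'$
running inside it beneath the loop and the strand. By Lemma~\ref{l:delete}
for an arc, we may erase the $\Omega$-loop and attach a 2-handle along it
instead. The two positions of the strand are now isotopic across the handle,
so the values agree.

For \eqref{e:schur}, apply Schur's lemma and note that $\tr Pu=\tr u$ by
cyclicity of the trace.
\end{proof}

\begin{lemma}\label{l:G}
For $U,V\in\C$, the following map is bijective:
\begin{align*}
G\colon\bigoplus_J\Hom(U,J)\otimes\Hom(J,V)&\to
\bigoplus_i\Hom(U\otimes X_i,X_i\otimes V),\\
\ph\otimes\psi&\mapsto
\bigl((\id\otimes\psi)\,\be_{J,X_i}\,(\ph\otimes\id)\bigr)_i .
\end{align*}
\end{lemma}

\begin{proof}
For $\ph'\colon J'\to U$ and $\psi'\colon V\to J'$, consider the functional
$$
(f_i)\mapsto\sum_i d_i
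\tr\bigl((\ph'\otimes\id)\,\be_{J',X_i}^{-1}\,(\id\otimes\psi')\,f_i\bigr).
$$
Its value on $G(\ph\otimes\psi)$ is
$\DD^2\tr(\ph\ph'P(\psi'\psi))
=\delta_{JJ'}\DD^2d_J^{-1}\tr(\ph\ph')\tr(\psi'\psi)$.
The trace pairings are perfect, so $G$ is injective.

For surjectivity we use the standard induced object \cite{DS},
$\hat U=\bigoplus_i X_i^*\otimes U\otimes X_i$. Splitting any $X$ into
simple summands gives a map $\iota_X\colon X^*\otimes U\otimes X\to\hat U$,
dinatural in $X$. The formula
$$
\be_{\hat U,W}\,(\iota_X\otimes\id_W)
=(\id_W\otimes\iota_{X\otimes W})(\coev_W\otimes\id)
$$
defines maps that are natural, unital and multiplicative in $W$. They are
then invertible by rigidity, so $\hat U\in\ZC$. Given $(f_i)$, take
$\ph=\iota_\one$, and let $\psi\colon\hat U\to V$ have components
$(\ev\otimes\id)(\id\otimes f_i)$. The zigzag identity gives
$(\id\otimes\psi)\be_{\hat U,X_i}(\ph\otimes\id)=f_i$. Splitting $\hat U$
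into simple objects of $\ZC$ shows that $(f_i)\in\im G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(4)}]
Fix a labeling of the edges of $N$, and let $U^*$ and $V$ be the products of
the labels around $D_a$ and $D_b$. These two faces contribute the source of
$G$ to $\bigoplus_J H(N_J)$. The cylinder contributes
$\bigoplus_i\la U^*,X_i,V,X_i^*\ra$, the target of $G$, to $H(N')$. All
other faces are common to the two surfaces. This gives the first
isomorphism.

For the second we use Lemma~\ref{l:S}. Regard $N'$ as $N$ with small disks
around $p_a,p_b$ removed and their boundaries glued into a circle $c$, the
two framing directions being matched. After an isotopy, a graph $x$ on $N_J$
meets the small disks only in its two radial legs. Join these legs across
$c$, and add an $\Omega$-loop along $c$ passing over them. Call the result
$g_Jx$. We use this notation on both ends of the cylinder.

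\emph{The graphs $g_Jx$ span.} Given a graph on $N'$, fuse its edges across
$c$ into one edge, of color $U$. Add an $\Omega$-loop along $c$, and color
its crossing with this edge by $f_0=\id_U$ and $f_i=0$ for $i\ne0$. This
changes nothing. Since $(f_i)\in\im G$, the result is a sum of graphs
$g_Jx$.

\emph{The adjoint of $g_J$.} Let $y$ be an outgoing graph on $N'$,
transversal to $c$. Let $E$ be a disk with boundary marks $y\cap c$ and one
interior mark $J$. Cut $y$ along $c$, and cap the two sides with $\om_E$.
This gives an outgoing graph $h_Jy$ on $N_J$. We claim that
\begin{equation}\label{e:adj}
(g_Jx,y)_{N'}=(x,h_Jy)_{N_J}.
\end{equation}
On the left, let the edge $J$ dip into $N'\times I$ under the $\Omega$-loop.
By Lemma~\ref{l:delete} for an arc, replace the loop with a 2-handle
attached along $c\times0$. The core of the handle and the annulus
$c\times I$ form a properly embedded disk, marked exactly as $E$ is. Cut
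along it, using Lemma~\ref{l:delete} again. The two halves of the handle
fill the holes left by the small disks, so the cut manifold is $N\times I$,
with $x$ and $h_Jy$ on its ends. Each half of the dipped strand lies, with
its framing, in one radial half-plane. So these halves become the vertical
strands at $p_a$ and $p_b$, with the product framing. This proves
\eqref{e:adj}.

\emph{Orthogonality.} Now compute $h_Jg_{J'}y$ for $y$ on $N_{J'}$, moving
the $\Omega$-loop slightly to the side of $p_a$. Only the edge $J'$ crosses
$c$. So $\om_E=\sum\ph_\al\otimes\ph^\al$, where $\ph_\al$ and $\ph^\al$ are
bases of the morphisms between $J$ and $J'$ in the two directions, dual
under the trace. The loop encircles $\ph_\al$, and \eqref{e:schur} gives
$$
\DD^2\sum_\al P\ph_\al\otimes\ph^\al
=\delta_{JJ'}\,\DD^2d_J^{-1}\id_J\otimes\id_J .
$$
Together with \eqref{e:adj}, this yields
\begin{equation}\label{e:orth}
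(g_Jx,\,g_{J'}y)_{N'}=\delta_{JJ'}\,\DD^2d_J^{-1}\,(x,y)_{N_J}.
\end{equation}

The graphs $g_Jy$ span on the outgoing end. So by \eqref{e:orth},
$\sum g_Jx_J$ vanishes in $S(N')$ exactly when each $x_J$ vanishes in
$S(N_J)$. Thus $\bigoplus g_J\colon\bigoplus S(N_J)\to S(N')$ is well
defined and injective. It is onto because the $g_Jx$ span. It is natural in
the other colors because it changes nothing near the other points.
\end{proof}

\section{Two computations}\label{s:comp}

\subsection{The sphere with $n$ disks}
Choose a point $\infty\in S^2$ away from the disks. Any graph can be moved
off a neighborhood of $\infty$. It is then a filling of the complementary
disk, so it is equivalent to a star of a fixed shape, colored by some
$\ph\in\Hom(\one,Y_1\otimes\dots\otimes Y_n)$. To pair two such stars, drill
the arc $\infty\times I$ out of $S^2\times I$. What remains is a ball, in
which $n$ strands run from $\ph$ to $\ph'$ through one $\Omega$-loop. By
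Lemma~\ref{l:delete},
$$
(\ph,\ph')_{S^2}=\DD^2\,(P\ph,\ph').
$$
Hence $S(S^2)$ is the quotient of $\Hom(\one,Y_1\otimes\dots\otimes Y_n)$ by
$\ker P$. By Lemmas~\ref{l:S} and \ref{l:P}, this proves part (5), and
completes the proof of Theorem~\ref{t:main}.\qed

\subsection{Surgery}
This last computation is not needed for Theorem~\ref{t:main}. It recovers
the closed-manifold case of the conjecture that motivated \cite{BK}, first
proved by Turaev and Virelizier \cite{TVi} and by Balsam \cite{Ba}. Compare
also \cite{LMWW}.

By \eqref{e:adj} and \eqref{e:orth}, the outgoing graphs $y$ and
$\DD^{-2}\sum_J d_J\,g_Jh_Jy$ have the same pairing with every incoming
graph. Attaching a collar and using Theorem~\ref{t:main}(2), we see that
they are interchangeable on the boundary of any 3-manifold.

Let $k$ be a framed knot in a closed manifold $M$, disjoint from a colored
link $L$. Take for $N'$ the boundary of the exterior of $k$, for $c$ its
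meridian, and for $y$ an $\Omega$-loop on its longitude. For trace-dual
bases of the morphisms between $J$ and $X_i$ one has
$\sum_{i,\al}d_i\,\ph^\al\ph_\al=\id_J$, so $h_Jy$ is a single edge colored
by $J$. Thus $g_Jh_Jy$ is the longitude colored by $J$, passing under an
$\Omega$-loop on the meridian. By Lemma~\ref{l:delete}, an $\Omega$-loop on
the torus amounts to $\DD^2$ times the Dehn filling along it. So the result
$M_k$ of surgery satisfies
$$
Z(M_k,L)=\DD^{-2}\sum_J d_J\,Z(M,L\cup k_J),
$$
where $k_J$ is $k$ colored by $J$. Deleting a point gives
$Z(S^3,L)=\DD^{-2}\la L\ra$. Therefore surgery on an $m$-component framed
link $k\subset S^3$ gives
$$
Z_{TV}(S^3_k)=\DD^{-2m-2}\sum_{J_1,\dots,J_m}
d_{J_1}\cdots d_{J_m}\,\la k_{J_1,\dots,J_m}\ra .
$$
The category $\ZC$ is modular, of dimension $\DD^4$, with both Gauss sums
equal to $\DD^2$ \cite{Mu}. So the right side is its Reshetikhin--Turaev
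invariant, for the braiding given by the crossing rule of
Section~\ref{s:prelim}.

\begin{thebibliography}{LMWW}

\bibitem[Ba]{Ba} B.~Balsam, \emph{Turaev--Viro invariants as an extended
TQFT II, III}, arXiv:1010.1222, arXiv:1012.0560.

\bibitem[BK]{BK} B.~Balsam and A.~Kirillov, Jr., \emph{Turaev--Viro
invariants as an extended TQFT}, arXiv:1004.1533.

\bibitem[BW]{BW} J.~Barrett and B.~Westbury, \emph{Invariants of
piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. \textbf{348} (1996);
\emph{Spherical categories}, Adv. Math. \textbf{143} (1999).

\bibitem[Bar]{Bar} B.~Bartlett, \emph{Three-dimensional TQFTs via
string-nets and two-dimensional surgery}, arXiv:2206.13262.

\bibitem[BD]{BD} A.~Beliakova and B.~Durhuus, \emph{Topological quantum
field theory and invariants of graphs for quantum groups},
arXiv:hep-th/9309024.

\bibitem[DS]{DS} B.~Day and R.~Street, \emph{Centres of monoidal categories
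of functors}, Contemp. Math. \textbf{431} (2007).

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion
categories}, Ann. of Math. \textbf{162} (2005).

\bibitem[K1]{K1} A.~Kirillov, Jr., \emph{On piecewise linear cell
decompositions}, arXiv:1009.4227.

\bibitem[K2]{K2} A.~Kirillov, Jr., \emph{String-net model of Turaev--Viro
invariants}, arXiv:1106.6033.

\bibitem[LMWW]{LMWW} Z.~Liu, S.~Ming, Y.~Wang and J.~Wu, \emph{3-alterfolds
and quantum invariants}, arXiv:2307.12284.

\bibitem[Mu]{Mu} M.~M\"uger, \emph{From subfactors to categories and
topology II}, J. Pure Appl. Algebra \textbf{180} (2003).

\bibitem[RT]{RT} N.~Reshetikhin and V.~Turaev, \emph{Ribbon graphs and their
invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127}
(1990).

\bibitem[RS]{RS} C.~Rourke and B.~Sanderson, \emph{Introduction to
piecewise-linear topology}, Springer, 1972.

\bibitem[Si]{Si} L.~Siebenmann, \emph{Les bissections expliquent le
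th\'eor\`eme de Reidemeister--Singer: un retour aux sources}, Ann. Fac. Sci.
Toulouse Math. \textbf{24} (2015), 1025--1056.

\bibitem[SS]{SS} M.-N.~Steffen and C.~Schweigert, \emph{A boundary
characterization of Turaev--Viro TQFTs}, arXiv:2508.13759.

\bibitem[TVi]{TVi} V.~Turaev and A.~Virelizier, \emph{On two approaches to
3-dimensional TQFTs}, arXiv:1006.3501; \emph{Monoidal categories and
topological field theory}, Progr. Math. \textbf{322}, Birkh\"auser, 2017.

\bibitem[TV]{TV} V.~Turaev and O.~Viro, \emph{State sum invariants of
3-manifolds and quantum $6j$-symbols}, Topology \textbf{31} (1992),
865--902.

\bibitem[W]{W} K.~Walker, \emph{A universal state sum}, arXiv:2104.02101.

\end{thebibliography}

\end{document}
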